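\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Db}{D^{b}_{coh}}
\newcommand{\Lotimes}{\otimes^{\mathbb{L}}}
\newcommand{\hT}{\widehat{T}}
\newcommand{\sheafhom}{\mathcal{H}\kern -.5pt om}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tot}{Tot}
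\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\BarC}{Bar}

\title{A short proof of Orlov's theorem for tame stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a direct proof of Peng's theorem that a fully faithful functor between the bounded derived categories of smooth, proper, and tame algebraic stacks has a unique Fourier--Mukai kernel. The kernel is obtained by lifting the functor to complexes and evaluating the lift on an affine cover. The argument needs no adjoint functors, generation theorems, spanning classes of points, or derived Morita theory.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix a field $k$. For smooth projective varieties $X$ and $Y$ over $k$, every complex $K\in\Db(X\times Y)$ determines an exact functor
\[
\Phi_K=Rp_{2,*}(p_1^*(-)\Lotimes K)\colon\Db(X)\to\Db(Y).
\]
A functor isomorphic to $\Phi_K$ is called a \emph{Fourier--Mukai transform} with \emph{kernel} $K$. Orlov's representability theorem \cite[Theorem 2.2]{Orl97}, with its hypothesis on adjoints removed by \cite{BV03}, says that every fully faithful $k$-linear exact functor $\Db(X)\to\Db(Y)$ has exactly one kernel up to isomorphism.

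The theorem was carried over to orbifolds with projective coarse space by Kawamata \cite{Kaw04}, to twisted sheaves by Canonaco and Stellari \cite{CS07}, and to singular projective schemes by Ballard \cite{Bal09} and by Lunts and Orlov \cite{LO10}. Olander replaced projectivity by properness, first for varieties \cite{Ola20} and then for algebraic spaces \cite{Ola22}. Peng extended Olander's method to obtain the following result, of which we give a simpler proof.

\begin{theorem}[{\cite[Theorem 1.1]{Pen24}}]\label{thm:main}
Let $\cX$ and $\cY$ be smooth, proper, and tame algebraic stacks over $k$. For every fully faithful $k$-linear exact functor $F\colon\Db(\cX)\to\Db(\cY)$, there is a complex $K\in\Db(\cX\times\cY)$, unique up to isomorphism, such that $F\cong\Phi_K$.
\end{theorem}

The proofs of Olander and Peng first build a provisional kernel $K'$ whose transform agrees with $F$, object by object, on sheaves with finite support. Most of the work lies in correcting it. Strong generation provides adjoints, a study of points shows that $F^{-1}\Phi_{K'}$ is an autoequivalence preserving coherent sheaves, and a classification of functors between categories of coherent sheaves identifies this autoequivalence on $\Coh(\cX)$. For stacks, these steps require the generation theorem and the generalized points of \cite{HP24}, as well as \cite[Theorem 1.2]{Pen24}. An extension theorem for almost ample sets \cite[Proposition 3.3]{CS14} then passes from sheaves to complexes.

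One can also approach the problem through enhancements, by combining strong uniqueness results such as those of \cite{LO10,Lor22} with the representability of dg functors \cite{Toe07,BFN10}. That route relies on almost ample sets and the extension theorem too, and in addition on dg quotients, compact generation, and derived Morita theory.

We construct the correct kernel at once. Since there are no negative Ext groups between the images of sheaves, a bar complex lifts $F|_{\Coh(\cX)}$ to a functor $T$ from quasi-coherent sheaves on $\cX$ to actual complexes on $\cY$. If $u\colon U=\Spec R\to\cX$ is a smooth cover, then $R$ acts on $T(u_*\cO_U)$, which is therefore a complex on $U\times\cY$. It descends to $\cX\times\cY$, and this is the kernel:
\[
K|_{U\times\cY}=T(u_*\cO_U).
\]
A \v{C}ech resolution shows that $\Phi_K$ and $F$ are \emph{naturally} isomorphic on \emph{all} coherent sheaves, so nothing has to be corrected. We then prove the required extension theorem by a single induction, in place of the usual nested inductions and case distinctions. Finally, the sheaves used to resolve the diagonal and to apply the extension theorem are found as coherent subsheaves of pushforwards. This replaces the quasi-finite presentations, Zariski's main theorem, and Deligne's formula of \cite[Section 2]{Pen24}.

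Several ingredients are known. The lifting uses the dg truncation familiar from \cite{LO10,Lor22}. The descent is the Eilenberg--Watts construction of \cite{Nym10}, \cite[Tag 0FZA]{Stacks}, and \cite[Appendix A]{Pen24}; the point here is that it applies to each term of $T$, although these terms need not be right exact. The triangles in the extension theorem and the proof of uniqueness go back to \cite{Orl97}. We include proofs of all these steps.

The plan is as follows. Section \ref{sec:diagonal} resolves the diagonal and shows that $F$ is bounded. Section \ref{sec:lift} constructs $T$, and Section \ref{sec:kernel} constructs $K$. Section \ref{sec:negative} contains the extension theorem, and Section \ref{sec:proof} completes the proof.

\subsection*{Conventions}
Products are taken over $k$. Throughout, $\cX$ and $F$ are as in Theorem \ref{thm:main}. About $\cY$ we use only that it is of finite type over $k$ with affine diagonal, so the theorem is proved in that generality. The diagonal $\Delta$ of $\cX$ is proper and quasi-finite, hence finite, and we put $\cO_\Delta=\Delta_*\cO_\cX$. We fix a smooth surjection $u\colon U=\Spec R\to\cX$, which is an affine morphism, and set $d=\dim U$. We use the following foundational facts.
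\begin{enumerate}[label=\normalfont(\Alph*)]
\item\label{fact:union} On a Noetherian algebraic stack, every quasi-coherent sheaf is the filtered union of its coherent subsheaves \cite[Proposition 15.4]{LMB00}. For $A$ coherent, $\Hom(A,-)$ commutes with filtered colimits of quasi-coherent sheaves.
\item\label{fact:derived} On a Noetherian algebraic stack with affine diagonal, $D^+(\QCoh)\simeq D^+_{qc}$ and $D^b(\Coh)\simeq\Db$; see \cite[Theorem C.1]{HNR19} and \cite[Proposition A.1]{BLS16}.
\item\label{fact:cd} Tameness means that pushforward to the coarse space is exact on quasi-coherent sheaves \cite[Definition 3.1]{AOV08}. So there is an integer $c\geq0$ with $H^i(\cX,N)=0$ for all $i>c$ and $N\in\QCoh(\cX)$. Every projection $\cX\times\cW\to\cW$ then has cohomological dimension at most $c$, and satisfies flat base change and the projection formula \cite[Theorem 2.6 and Corollary 4.12]{HR17}. By properness, coherent sheaves on $\cX$ have finite-dimensional cohomology \cite[Theorem 1.2]{Ols05}.
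\end{enumerate}
Let $\cW$ be $\cX$ or $\cY$. Coherent sheaves on the smooth stack $\cX$ are perfect. Hence, for $A,E,E'\in\Coh(\cX)$ and $Q,Q'\in\Db(\cW)$, fact \ref{fact:cd} gives the usual formulas
\begin{align}
\Phi_{E\boxtimes Q}(A)&\cong R\Gamma(\cX,A\Lotimes E)\otimes_k Q,\label{eq:box}\\
\Ext^*(E\boxtimes Q,E'\boxtimes Q')&\cong\Ext^*(E,E')\otimes_k\Ext^*(Q,Q').\label{eq:kunneth}
\end{align}

\section{Resolving the diagonal}\label{sec:diagonal}

In this section, we resolve $\cO_\Delta$ by external tensor products and deduce a uniform bound for $F$. The adjunction in the first proof is used in \cite[Section 2]{Pen25} for stacks with the resolution property.

\begin{lemma}[cf.\ {\cite[Corollary 2.4]{Pen24}}]\label{lem:box}
Every coherent sheaf $M$ on $\cX\times\cX$ is a quotient of $E\boxtimes G$ for some $E,G\in\Coh(\cX)$.
\end{lemma}

\begin{proof}
Let $s_1,\dots,s_r$ generate $M$ over $U\times U$. We may view them as sections over $U$ of the quasi-coherent sheaf $M_0=p_{2,*}(M|_{U\times\cX})$. By \ref{fact:union}, they lie in a coherent subsheaf $G\subset M_0$. The quasi-coherent sheaf $H=p_{1,*}\sheafhom(p_2^*G,M)$ satisfies $H(U)=\Hom(G,M_0)$, so the inclusion of $G$ is a section $t\in H(U)$. It lies in a coherent subsheaf $E\subset H$. The evaluation map $E\boxtimes G\to M$ sends $t\boxtimes s_i$ to $s_i$, and is therefore surjective.
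\end{proof}

Applying the lemma repeatedly gives an exact sequence
\[
\cdots\to B_1\to B_0\to\cO_\Delta\to0,\qquad B_j=E_j\boxtimes G_j.
\]
Let $S_n$ be the complex $B_n\to\cdots\to B_0$ in degrees $[-n,0]$, and let $Z_n\subset B_n$ be the image of $B_{n+1}$. There is a distinguished triangle
\begin{equation}\label{eq:triangle}
Z_n[n]\to S_n\to\cO_\Delta\to Z_n[n+1].
\end{equation}

\begin{lemma}[cf.\ {\cite[Tag 0FZ8]{Stacks}}]\label{lem:bounded}
There is an integer $m>0$ such that $F(A)$ has cohomology only in degrees $[-m,m]$ for all $A\in\Coh(\cX)$.
\end{lemma}

\begin{proof}
Take $n=2c+2d$. The complex $R\sheafhom(\cO_\Delta,Z_n)$ has cohomology in degrees $[0,2d]$, and $\cX\times\cX$ has cohomological dimension at most $2c$. So the last map in \eqref{eq:triangle} vanishes, and $A=\Phi_{\cO_\Delta}(A)$ is a direct summand of $\Phi_{S_n}(A)$. By \eqref{eq:box}, the latter is an iterated extension of the objects
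\[
H^q(\cX,A\Lotimes E_j)\otimes_k G_j[j-q],\qquad 0\leq j\leq n,\quad -d\leq q\leq c.
\]
Thus any $m$ that bounds the finitely many complexes $F(G_j)[j-q]$ will do.
\end{proof}

\section{Lifting to complexes of sheaves}\label{sec:lift}

In this section, we replace the restriction of $F$ to sheaves by a functor whose values are complexes and chain maps.

\begin{proposition}\label{prop:lift}
There is a $k$-linear functor $T$ from $\QCoh(\cX)$ to the category of complexes of quasi-coherent sheaves on $\cY$ with terms in degrees $[-m,m]$ such that
\begin{enumerate}[label=\normalfont(\arabic*)]
\item\label{T:colim} $T$ commutes with filtered colimits,
\item\label{T:iso} $T(A)\cong F(A)$ in the derived category, naturally in $A\in\Coh(\cX)$, and
\item\label{T:exact} $\Tot T(N^\bullet)$ is exact for every bounded below exact complex $N^\bullet$ in $\QCoh(\cX)$.
\end{enumerate}
\end{proposition}

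\begin{proof}
Replace $\Coh(\cX)$ by an equivalent small category. Using \ref{fact:derived}, represent each $F(A)$ by a bounded below complex $I_A$ of injective objects of $\QCoh(\cY)$. The subcomplexes
\[
\cC(A,B)=\tau_{\leq0}\Hom^\bullet(I_A,I_B)
\]
are closed under composition, so they form a dg category $\cC$ whose objects are the coherent sheaves on $\cX$. Since $F$ is fully faithful, $H^i\cC(A,B)=\Ext^i(A,B)$ for $i\leq0$. Projection to $H^0$ therefore gives surjective quasi-isomorphisms
\[
\epsilon\colon\cC(A,B)\to\Hom(A,B)
\]
compatible with composition.

For a right dg $\cC$-module $H$, consider the usual bar complex
\[
\BarC(H)=\bigoplus_{r\geq0}\ \bigoplus_{A_0,\dots,A_r}H(A_0)\otimes_k\cC(A_1,A_0)\otimes_k\cdots\otimes_k\cC(A_r,A_{r-1})\otimes_k I_{A_r}[r].
\]
Its differential combines the internal differentials with the alternating sum of the maps composing two adjacent factors. It is a complex of quasi-coherent sheaves on $\cY$. The functor $\BarC$ preserves quasi-isomorphisms: filter by $r$ and use that $k$ is a field. Moreover, the evaluation map $\BarC(\cC(-,A))\to I_A$ is a quasi-isomorphism, since inserting $\mathrm{id}_A$ on the left contracts the augmented bar complex.

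For $N\in\QCoh(\cX)$, regard $\Hom(-,N)$ as a $\cC$-module through $\epsilon$, and set
\[
T'(N)=\BarC(\Hom(-,N)).
\]
This functor is $k$-linear and commutes with filtered colimits by \ref{fact:union}. For $A$ coherent, we have quasi-isomorphisms
\[
T'(A)\longleftarrow\BarC(\cC(-,A))\longrightarrow I_A.
\]
A morphism $f\colon A\to B$ lifts along $\epsilon$ to a chain map $I_A\to I_B$ representing $F(f)$. This lift maps the diagram for $A$ to the diagram for $B$, acting by $T'(f)$ on the left. So $T'(A)\cong F(A)$ naturally in $A$. By Lemma \ref{lem:bounded} and \ref{fact:union}, every $T'(N)$ has cohomology in degrees $[-m,m]$. Hence $T=\tau_{\geq-m}\tau_{\leq m}T'$ satisfies \ref{T:colim} and \ref{T:iso}.

For \ref{T:exact}, first let $0\to A'\xrightarrow{i}A\xrightarrow{p}A''\to0$ be an exact sequence of coherent sheaves. The chain map $T(p)$ extends canonically to $\gamma\colon\Cone(T(i))\to T(A'')$. Since $F$ is exact, $T(p)$ also extends to an isomorphism $\gamma'\colon\Cone(T(i))\to T(A'')$ in the derived category. The difference $\gamma-\gamma'$ comes from
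\[
\Hom(F(A')[1],F(A''))=\Ext^{-1}(A',A'')=0,
\]
so $\gamma$ is a quasi-isomorphism. A short exact sequence $0\to N'\to N\to N''\to0$ in $\QCoh(\cX)$ is the filtered colimit of the sequences $0\to A\cap N'\to A\to A/(A\cap N')\to0$ with $A\subset N$ coherent. Thus \ref{T:exact} holds for all short exact sequences.

Finally, let $N^\bullet$ be an exact complex starting in degree $a$. By the case just treated, replacing its first two terms by the cokernel of $N^a\to N^{a+1}$, placed in degree $a+1$, does not change the cohomology of $\Tot T(N^\bullet)$. The new total complex starts in degree at least $a+1-m$. Repeating this shows that every cohomology sheaf vanishes.
\end{proof}

\section{Constructing the kernel}\label{sec:kernel}

In this section, we apply $T$ along the second factor of $\cX\times\cX$. The kernel will be the image of $\cO_\Delta$.

Let $\Lambda$ be a commutative $k$-algebra acting on $N\in\QCoh(\cX)$ through a $k$-algebra map $\Lambda\to\End(N)$. Since $T$ is $k$-linear, $\Lambda$ acts on $T(N)$ in the same sense. For every $\Lambda$-module $V$ there is a $\Lambda$-linear chain map
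\[
\mu\colon V\otimes_\Lambda T(N)\to T(V\otimes_\Lambda N),
\]
given on $v\otimes T(N)$ by applying $T$ to $v\otimes-\colon N\to V\otimes_\Lambda N$. It is natural in $(\Lambda,V,N)$.

\begin{lemma}\label{lem:flat}
If $V$ is flat over $\Lambda$, then $\mu$ is an isomorphism of complexes.
\end{lemma}

\begin{proof}
For $V$ finite free, this holds because $T$ is additive. Both sides commute with filtered colimits in $V$, and every flat module is a filtered colimit of finite free modules by Lazard's theorem \cite[Tag 058G]{Stacks}.
\end{proof}

We recall smooth descent in a convenient form. Let $U_n=\Spec R_n$ be the fiber product of $n+1$ copies of $U$ over $\cX$, with structure map $u_n\colon U_n\to\cX$. Let $\cW$ be $\cX$ or $\cY$. For $M\in\QCoh(\cX\times\cW)$, let $M_n$ be the pushforward of $M|_{U_n\times\cW}$ to $\cW$. Giving $M$ is equivalent to giving the quasi-coherent sheaves $M_n$ with their $R_n$-actions, together with compatible isomorphisms
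\[
R_l\otimes_{R_n}M_n\cong M_l
\]
for the projections $U_l\to U_n$ that omit some factors. The morphisms $u_n$ and $U_n\times\cW\to\cW$ are affine, so the \v{C}ech complex $M_\bullet=(M_0\to M_1\to\cdots)$ computes $Rp_{2,*}M$. For a bounded complex $M$, the same holds with $\Tot M_\bullet$.

Now let $M\in\QCoh(\cX\times\cX)$. The projections $U_l\to U_n$ are flat, so Lemma \ref{lem:flat} gives compatible isomorphisms $R_l\otimes_{R_n}T(M_n)\cong T(M_l)$. Descending term by term, we obtain a complex $\hT(M)$ of quasi-coherent sheaves on $\cX\times\cY$, in degrees $[-m,m]$ and functorial in $M$, with
\[
\hT(M)_n=T(M_n).
\]
We define
\[
K=\hT(\cO_\Delta).
\]

\begin{lemma}\label{lem:coherent}
The complex $K$ lies in $\Db(\cX\times\cY)$.
\end{lemma}

\begin{proof}
For $E,G\in\Coh(\cX)$ we have $(E\boxtimes G)_n=E(U_n)\otimes_kG$. Lemma \ref{lem:flat} with $\Lambda=k$ gives $\hT(E\boxtimes G)\cong E\boxtimes T(G)$, which has coherent cohomology.

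We show by descending induction on $i$ that $H^i\hT(M)$ is coherent for every coherent $M$. It is zero for $i>m$. By Lemma \ref{lem:box}, there is an exact sequence $0\to M'\to E\boxtimes G\to M\to0$ of coherent sheaves. The functor $M\mapsto M_0$ is exact and faithful, so Proposition \ref{prop:lift}\ref{T:exact} yields an exact sequence of quasi-coherent sheaves
\[
H^i\hT(E\boxtimes G)\to H^i\hT(M)\to H^{i+1}\hT(M').
\]
The outer terms are coherent, and hence so is the middle one.
\end{proof}

\begin{proposition}\label{prop:sheaves}
There is an isomorphism $\Phi_K(A)\cong F(A)$, natural in $A\in\Coh(\cX)$.
\end{proposition}

\begin{proof}
We have $\Delta_*A=p_1^*A\otimes\cO_\Delta$ and
\[
(\Delta_*A)_n=A(U_n)\otimes_{R_n}u_{n,*}\cO_{U_n}=u_{n,*}u_n^*A.
\]
So the maps $\mu$ for the $R_n$-modules $A(U_n)$ glue to the second arrow in
\begin{equation}\label{eq:projection}
p_1^*A\Lotimes K\to p_1^*A\otimes K\to\hT(\Delta_*A).
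\end{equation}
We claim that the composite is a quasi-isomorphism. This can be checked after restricting to $U\times\cY$ and pushing forward along the affine morphism to $\cY$. Put $N=u_*\cO_U$. As $R$ is regular, there is a finite resolution $P^\bullet\to A(U)$ by finite projective $R$-modules. By Lemma \ref{lem:flat} and the naturality of $\mu$, the composite becomes
\[
\Tot(P^\bullet\otimes_RT(N))\cong\Tot T(P^\bullet\otimes_RN)\to T(A(U)\otimes_RN).
\]
The functor $-\otimes_RN$ is $u_*$, which is exact. The claim now follows from Proposition \ref{prop:lift}\ref{T:exact}.

Next, $(\Delta_*A)_\bullet$ is the \v{C}ech resolution of $A$. Applying $Rp_{2,*}$ to \eqref{eq:projection} and using parts \ref{T:exact} and \ref{T:iso} of Proposition \ref{prop:lift}, we obtain
\[
\Phi_K(A)\cong Rp_{2,*}\hT(\Delta_*A)\cong\Tot T((\Delta_*A)_\bullet)\cong T(A)\cong F(A).
\]
Each of these isomorphisms is natural in $A$.
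\end{proof}

\section{Negative objects}\label{sec:negative}

In this section, we extend natural isomorphisms from sheaves to complexes. We use the following variant of almost ampleness, whose name is taken from the Stacks project.

\begin{definition}
An abelian category $\cA$ has \emph{enough negative objects} if for all $A,B\in\cA$ there is an epimorphism $P\to A$ with $\Hom(B,P)=0$.
\end{definition}

As in \cite[Lemma 1.3.4]{Ola22} and \cite[Lemma 2.5]{Pen24}, the vanishing will come from Krull's intersection theorem.

\begin{lemma}\label{lem:negative}
If $\cX$ is connected, then $\Coh(\cX)$ is semisimple or has enough negative objects.
\end{lemma}

\begin{proof}
Being smooth and connected, $\cX$ is reduced and irreducible. Suppose first that its coarse space has dimension zero. Then $\cX$ has a single point, so every coherent sheaf $A$ is locally free by generic freeness. The coarse space is affine, so $\Hom(A,-)=\Gamma(\cX,A^\vee\otimes-)$ is exact by tameness. Thus $\Coh(\cX)$ is semisimple.

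Otherwise, $\cX$ has distinct closed points $x$ and $y$. Let $J_x$ and $J_y$ be the ideals of the corresponding reduced closed substacks. Given $A,B\in\Coh(\cX)$, choose a surjection $\cO_U^{\oplus r}\to u^*A$. It induces a surjection $u_*\cO_U^{\oplus r}\to u_*u^*A$, and $A$ is a subsheaf of the target. Applying \ref{fact:union} to the preimage of $A$, we find a coherent subsheaf $Q\subset u_*\cO_U^{\oplus r}$ that surjects onto $A$. Since $J_x^n+J_y^n=\cO_\cX$, the sheaf
\[
P=J_x^nQ\oplus J_y^nQ
\]
also surjects onto $A$, for every $n$. By symmetry, it suffices to show that $\Hom(B,J_x^nQ)=0$ for $n\gg0$.

These spaces form a decreasing chain in the finite-dimensional space $\Hom(B,Q)$, so we need only show that their intersection is zero. Let $f$ lie in the intersection. By Krull's theorem, applied at a point of $U$ above $x$, the support of the image of $f$ misses $x$. So $f$ vanishes on a dense open substack of $\cX$. As $u$ is open, the adjoint map $u^*B\to\cO_U^{\oplus r}$ vanishes on a dense open subset of the reduced scheme $U$. It is therefore zero, and so is $f$.
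\end{proof}

\begin{proposition}[cf.\ {\cite[Proposition 2.16]{Orl97}, \cite[Proposition 3.3]{CS14}, \cite[Tag 0FZW]{Stacks}}]\label{prop:extend}
Let $\cA$ be an abelian category that is semisimple or has enough negative objects. Let $\Phi,F\colon D^b(\cA)\to\mathcal{T}$ be exact functors to a triangulated category, with $F$ fully faithful. Then every natural isomorphism $\theta\colon\Phi|_\cA\to F|_\cA$ extends to an isomorphism of exact functors $\Phi\to F$.
\end{proposition}

\begin{proof}
If $\cA$ is semisimple, every complex $C$ is functorially isomorphic to $\bigoplus_iH^i(C)[-i]$, and we extend $\theta$ by shifts and sums. Assume that $\cA$ has enough negative objects. Let $D_n\subset D^b(\cA)$ be the full subcategory of complexes with cohomology in degrees $[0,n]$, so that $D_0\simeq\cA$. Suppose that $n\geq1$ and that $\theta$ has been extended to a natural transformation on $D_{n-1}$. We show that it extends uniquely to $D_n$.

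\emph{Step 1: a triangle.} Let $C,C'\in D_n$, and let $v\colon C\to L$ be a morphism with $L\in D_{n-1}$. We claim that there is a distinguished triangle
\begin{equation}\label{eq:test}
C\xrightarrow{w}W\to P[1-n]\to C[1],\qquad W\in D_{n-1},\quad P\in\cA,
\end{equation}
such that $v$ factors through $w$ and the map
\begin{equation}\label{eq:injective}
F(w)\circ-\colon\Hom(\Phi(C'),F(C))\to\Hom(\Phi(C'),F(W))
\end{equation}
is injective.

Indeed, $N=\Cone(v)[-1]$ has no cohomology above degree $n$, and $H^n(N)\to H^n(C)$ is surjective. Represent $N$ by a complex ending in degree $n$, and choose an epimorphism $P\to N^n$ with $\Hom(H^n(C'),P)=0$. The composite $P[-n]\to N\to C$ is surjective on $H^n$, so its cone $W$ lies in $D_{n-1}$. Its composite with $v$ is zero, so $v$ factors through $w$. For $i\leq n$, the given isomorphism on $\cA$ and the full faithfulness of $F$ yield
\[
\Hom\bigl(\Phi(H^i(C'))[-i],F(P)[-n]\bigr)\cong\Ext^{i-n}(H^i(C'),P)=0.
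\]
Hence $\Hom(\Phi(C'),F(P)[-n])=0$, and \eqref{eq:injective} is injective.

\emph{Step 2: definition of $\theta_C$.} Call a morphism $t\colon\Phi(C)\to F(C)$ \emph{compatible} with $v\colon C\to L$, where $L\in D_{n-1}$, if
\[
F(v)\circ t=\theta_L\circ\Phi(v).
\]
Such a $t$ is also compatible with $g\circ v$ for every $g\colon L\to L'$ in $D_{n-1}$.

Every $v$ admits a compatible morphism. To see this, note that the middle arrow of \eqref{eq:test} lies in $D_{n-1}$, so it commutes with $\theta$. By the axiom TR3, there is a morphism of triangles $(t,\theta_W,\theta_{P[1-n]})$ from the image of \eqref{eq:test} under $\Phi$ to its image under $F$. Then $t$ is compatible with $w$, and hence with $v$.

Let $w_0\colon C\to W_0$ be given by Step 1 for $C'=C$ and $v=0$. By the injectivity of \eqref{eq:injective}, exactly one morphism is compatible with $w_0$. We call it $\theta_C$; any natural extension of $\theta$ must take this value. For an arbitrary $v$, a morphism compatible with $(w_0,v)\colon C\to W_0\oplus L$ is compatible with both $w_0$ and $v$, and so equals $\theta_C$. Therefore \emph{$\theta_C$ is compatible with every $v$}. If $C\in D_{n-1}$, taking $v=\mathrm{id}_C$ shows that $\theta_C$ has its previous value.

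\emph{Step 3: naturality.} Given $f\colon C'\to C$ in $D_n$, choose $w$ for which \eqref{eq:injective} is injective. Compatibility with $w$ and with $w\circ f$ gives
\[
F(w)\circ\theta_C\circ\Phi(f)=\theta_W\circ\Phi(w\circ f)=F(w)\circ F(f)\circ\theta_{C'}.
\]
So $\theta_C\circ\Phi(f)=F(f)\circ\theta_{C'}$. This completes the induction, and $\theta$ extends uniquely to $D_\infty=\bigcup_nD_n$.

\emph{Step 4: shifts.} The morphisms $\theta'_C=\theta_{C[-1]}[1]$ form another natural transformation $\Phi\to F$ on $D_\infty$. For $A\in\cA$, the triangle defining $\theta_{A[-1]}$ has the form $A[-1]\to W\to P\xrightarrow{p}A$ with $W,P\in\cA$. The morphism of triangles in Step 2 gives
\[
\theta'_A\circ\Phi(p)=F(p)\circ\theta_P=\theta_A\circ\Phi(p).
\]
So $\theta'_A-\theta_A$ comes from $\Hom(\Phi(W)[1],F(A))\cong\Ext^{-1}(W,A)=0$. By uniqueness of the extension, $\theta'=\theta$ on $D_\infty$. Setting $\theta_C=\theta_{C[-r]}[r]$ for $r\gg0$ now defines a natural transformation on $D^b(\cA)$ that commutes with shifts. It is invertible on $\cA$, and hence everywhere by the truncation triangles.
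\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Existence follows at once from the previous two sections. For uniqueness we use Orlov's convolution argument, as in \cite[Section 6]{Pen24}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma \ref{lem:coherent} and Proposition \ref{prop:sheaves} provide $K\in\Db(\cX\times\cY)$ and a natural isomorphism $\Phi_K\cong F$ on $\Coh(\cX)$. By \ref{fact:derived}, the category $\Db(\cX)$ is the product of the categories $D^b(\Coh(\cX_i))$ over the finitely many connected components $\cX_i$ of $\cX$. The isomorphism extends to each factor by Lemma \ref{lem:negative} and Proposition \ref{prop:extend}. Thus $\Phi_K\cong F$.

Now let $K'$ be another kernel of $F$. Define $\Psi\colon\Db(\cX\times\cX)\to D_{qc}(\cX\times\cY)$ by
\[
\Psi(M)=Rp_{13,*}(p_{12}^*M\Lotimes p_{23}^*K),
\]
and define $\Psi'$ in the same way from $K'$. Base change and the projection formula give $\Psi(\cO_\Delta)\cong K$ and $\Psi(E\boxtimes G)\cong E\boxtimes F(G)$, naturally in $E$ and $G$. The analogous formulas hold for $\Psi'$. Choose $a$ such that $K$ and $K'$ have cohomology in degrees $[-a,a]$. Then $\Psi(Z_n)$ and $\Psi'(Z_n)$ have no cohomology above degree $a+c$. For $n>2a+c$, the triangle \eqref{eq:triangle} therefore gives
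\[
K\cong\tau_{\geq-a}\Psi(S_n),\qquad K'\cong\tau_{\geq-a}\Psi'(S_n).
\]
It remains to prove that $\Psi(S_n)\cong\Psi'(S_n)$.

By \eqref{eq:kunneth}, each differential $B_j\to B_{j-1}$ is a sum of maps $f\boxtimes g$. So the isomorphisms $\beta_j\colon\Psi(B_j)\cong E_j\boxtimes F(G_j)\cong\Psi'(B_j)$ commute with the differentials. The same formula and the full faithfulness of $F$ give
\begin{equation}\label{eq:negative}
\Ext^q(\Psi(B_i),\Psi'(B_j))=0\qquad\text{for }q<0.
\end{equation}
Put $S_{-1}=0$, and consider the triangles
\[
S_{n-1}\to S_n\xrightarrow{\pi_n}B_n[n]\xrightarrow{\delta_n}S_{n-1}[1].
\]
Starting with $\alpha_0=\beta_0$, we construct isomorphisms $\alpha_n\colon\Psi(S_n)\to\Psi'(S_n)$ satisfying $\Psi'(\pi_n)\circ\alpha_n=\beta_n[n]\circ\Psi(\pi_n)$. Given $\alpha_{n-1}$, let
\[
e=\alpha_{n-1}[1]\circ\Psi(\delta_n)-\Psi'(\delta_n)\circ\beta_n[n]\colon\Psi(B_n)[n]\to\Psi'(S_{n-1})[1].
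\]
Up to sign and shift, $\pi_{n-1}[1]\circ\delta_n$ is the differential $B_n\to B_{n-1}$, so $\Psi'(\pi_{n-1})[1]\circ e=0$. Thus $e$ factors through $\Psi'(S_{n-2})[1]$, which is an iterated extension of the objects $\Psi'(B_j)[j+1]$ with $j+1<n$. By \eqref{eq:negative}, $e=0$. The axiom TR3 now completes $\alpha_{n-1}$ and $\beta_n[n]$ to an isomorphism of triangles, whose middle term is the required $\alpha_n$. Hence $K\cong K'$.
\end{proof}

\begin{thebibliography}{HNR19}

\bibitem[AOV08]{AOV08} D.~Abramovich, M.~Olsson, and A.~Vistoli, \emph{Tame stacks in positive characteristic}, Ann. Inst. Fourier \textbf{58} (2008).

\bibitem[Bal09]{Bal09} M.~R. Ballard, \emph{Equivalences of derived categories of sheaves on quasi-projective schemes}, arXiv:0905.3148.

\bibitem[BFN10]{BFN10} D.~Ben-Zvi, J.~Francis, and D.~Nadler, \emph{Integral transforms and Drinfeld centers in derived algebraic geometry}, J. Amer. Math. Soc. \textbf{23} (2010).

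\bibitem[BLS16]{BLS16} D.~Bergh, V.~A. Lunts, and O.~M. Schn\"urer, \emph{Geometricity for derived categories of algebraic stacks}, Selecta Math. \textbf{22} (2016).

\bibitem[BV03]{BV03} A.~Bondal and M.~Van den Bergh, \emph{Generators and representability of functors in commutative and noncommutative geometry}, Mosc. Math. J. \textbf{3} (2003).

\bibitem[CS07]{CS07} A.~Canonaco and P.~Stellari, \emph{Twisted Fourier--Mukai functors}, Adv. Math. \textbf{212} (2007).

\bibitem[CS14]{CS14} A.~Canonaco and P.~Stellari, \emph{Fourier--Mukai functors in the supported case}, Compos. Math. \textbf{150} (2014).

\bibitem[HNR19]{HNR19} J.~Hall, A.~Neeman, and D.~Rydh, \emph{One positive and two negative results for derived categories of algebraic stacks}, J. Inst. Math. Jussieu \textbf{18} (2019).

\bibitem[HP24]{HP24} J.~Hall and K.~Priver, \emph{A generalized Bondal--Orlov full faithfulness criterion for Deligne--Mumford stacks}, arXiv:2405.06229.

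\bibitem[HR17]{HR17} J.~Hall and D.~Rydh, \emph{Perfect complexes on algebraic stacks}, Compos. Math. \textbf{153} (2017).

\bibitem[Kaw04]{Kaw04} Y.~Kawamata, \emph{Equivalences of derived categories of sheaves on smooth stacks}, Amer. J. Math. \textbf{126} (2004).

\bibitem[LMB00]{LMB00} G.~Laumon and L.~Moret-Bailly, \emph{Champs alg\'ebriques}, Springer, 2000.

\bibitem[LO10]{LO10} V.~A. Lunts and D.~O. Orlov, \emph{Uniqueness of enhancement for triangulated categories}, J. Amer. Math. Soc. \textbf{23} (2010).

\bibitem[Lor22]{Lor22} A.~Lorenzin, \emph{Formality and strongly unique enhancements}, arXiv:2204.09527.

\bibitem[Nym10]{Nym10} A.~Nyman, \emph{The Eilenberg--Watts theorem over schemes}, J. Pure Appl. Algebra \textbf{214} (2010).

\bibitem[Ola20]{Ola20} N.~Olander, \emph{Orlov's theorem in the smooth proper case}, arXiv:2006.15173.

\bibitem[Ola22]{Ola22} N.~Olander, Ph.D. thesis, Columbia University, 2022.

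\bibitem[Ols05]{Ols05} M.~Olsson, \emph{On proper coverings of Artin stacks}, Adv. Math. \textbf{198} (2005).

\bibitem[Orl97]{Orl97} D.~O. Orlov, \emph{Equivalences of derived categories and K3 surfaces}, J. Math. Sci. \textbf{84} (1997).

\bibitem[Pen24]{Pen24} F.~Peng, \emph{Equivalences of derived categories of sheaves on tame stacks}, arXiv:2405.19676, version of May 2024.

\bibitem[Pen25]{Pen25} F.~Peng, \emph{Orlov's theorem over a quasiexcellent ring}, arXiv:2503.01083.

\bibitem[Stacks]{Stacks} The Stacks project authors, \emph{The Stacks project}, \url{https://stacks.math.columbia.edu}.

\bibitem[To\"e07]{Toe07} B.~To\"en, \emph{The homotopy theory of dg-categories and derived Morita theory}, Invent. Math. \textbf{167} (2007).

\end{thebibliography}

\end{document}
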